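\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{note}{Remark}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\ee}{{\rm e}}

\begin{document}
\title{On the total weight of non-uniform simple hypergraphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Erd\H{o}s and Lov\'asz asks how small the sum $\sum_e r^{1-|e|}$ can be for a non-$r$-colorable hypergraph whose edges have at least $n$ vertices. For simple hypergraphs the known lower bound had order $\sqrt n$. We prove that the extremal value $q_1(n,r)$ for this class is exponential in $n$: for all $n\ge3$ and $r\ge2$,
$$
 c\,\max\left\{r^{n-3},\;r^{n-1}n^{-5}\right\}\le q_1(n,r)\le C\,n^4r^{n-1}\ln^2r,
$$
where $c,C>0$ are absolute constants. If two edges may share $l$ vertices, then for fixed $l$ and $r$ the extremal value is $r^{n/l}$ up to a factor polynomial in $n$.

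\medskip
\noindent\textbf{Keywords:} \emph{colorings of hypergraphs, non-uniform hypergraphs, simple hypergraphs, random recoloring method}.
\end{abstract}

\section{Introduction and history of the problem}

This paper concerns the non-uniform version of the Property B problem for hypergraphs with small edge intersections. We fix the terminology and then review what is known.

\subsection{Main definitions}

All hypergraphs $H=(V,E)$ are finite, and their edges may have different sizes. A hypergraph is \emph{$l$-simple} if distinct edges have at most $l$ common vertices, and \emph{simple} if it is $1$-simple. It is \emph{$r$-colorable} if its vertices can be colored with $r$ colors so that no edge is monochromatic. It is \emph{$r$-choosable} if such a coloring exists whenever each vertex $v$ must take its color from a prescribed list $L(v)$ of size $r$. Every $r$-choosable hypergraph is $r$-colorable.

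The \emph{weight} of $H$ is the expected number of monochromatic edges in a uniformly random $r$-coloring:
$$
 w_r(H)=\sum_{e\in E}r^{1-|e|}.
$$
Let $q(n,r)$ be the infimum of $w_r(H)$ over non-$r$-colorable hypergraphs with all edges of size at least $n$. Let $q_l(n,r)$ be the same infimum over $l$-simple hypergraphs.

\subsection{Previous results}

Erd\H{o}s and Lov\'asz \cite{EL} asked whether $q(n,2)$ tends to infinity. Beck \cite{Beck} proved that it does, with a lower bound of order $\log^*n$. Duraj, Gutowski and Kozik \cite{DGK} raised this to $\Omega(\ln n)$. The upper bound $O(n^2)$ comes from the uniform construction of Erd\H{o}s \cite{Erd}; see \cite{Cher} for a better constant and \cite{RK} for a recent account.

Simple hypergraphs have been studied as a separate case. An argument of Lu \cite{Lu} gives $q_1(n,2)=\Omega(\ln n/\ln\ln n)$, as explained in \cite{DGK}. Shabanov \cite{Shab} proved
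\begin{equation}\label{old}
 q_1(n,r)\ge c\sqrt n,
\end{equation}
and obtained a bound linear in $n$ for simple hypergraphs without triangles. We know of no improvement of (\ref{old}).

Much more is known when all edges have the same size $n$. Erd\H{o}s and Lov\'asz \cite{EL} showed that, for fixed $r$, the least number of edges in a simple non-$r$-colorable hypergraph is $r^{2n}$ up to a polynomial factor. The lower bound was improved by Szab\'o \cite{Szabo}, by Kostochka and Kumbhat \cite{KK}, and by Kozik and Shabanov \cite{KS}, who reached $c\,r^{2n-4}$. For fixed $n$ and growing $r$ the order is $(r^{n-1}\ln r)^2$, by Kostochka, Mubayi, R\"odl and Tetali \cite{KMRT}. Further constructions are given in \cite{KR}.

The improved lower bounds rest on results about vertex degrees, proved by combining random recoloring with the Local Lemma. Kupavskii and Shabanov \cite{KupSh} used this method to color $2$-simple hypergraphs with few triangles and maximum degree $r^{n-1}n^{-o(1)}$, for every $r$. Kozik and Shabanov \cite{KS} showed that degree $c\,r^{n-1}$ suffices for simple hypergraphs.

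These results do not transfer to $q_l(n,r)$ by cutting all edges down to size $n$, since this multiplies the weight of an edge $e$ by $r^{|e|-n}$. So for $r=2$ the known bounds for $q_1(n,r)$ were as far apart as $\sqrt n$ and $2^nn^{O(1)}$.

\section{New results}

We shorten the edges of each size separately, which makes the degrees small, and then apply a recoloring theorem that allows edges of different sizes.

\subsection{Colorings of simple hypergraphs with bounded weighted degrees}

\begin{theorem}\label{local}
There is an absolute constant $c_0>0$ with the following property. Let $n,r\ge2$, and let $H=(V,E)$ be a simple hypergraph with all edges of size at least $n$. If every vertex $v$ satisfies
\begin{equation}\label{deg}
 \sum_{e\in E:\;v\in e}r^{1-|e|}\left(\frac98\right)^{|e|-n}\le c_0,
\end{equation}
then $H$ is $r$-choosable.
\end{theorem}

For uniform hypergraphs and ordinary colorings this is the degree bound of \cite{KS}. Our proof takes the recoloring rule, and the division of bad events into trees and cycles, from \cite{Kozik} and \cite{KS}.

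\subsection{Main result}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $n\ge3$ and $r\ge2$,
\begin{equation}\label{low1}
 q_1(n,r)\ge c\,r^{n-3},
\end{equation}
\begin{equation}\label{low2}
 q_1(n,r)\ge c\,r^{n-1}n^{-5},
\end{equation}
\begin{equation}\label{up1}
 q_1(n,r)\le 10^4\,n^4r^{n-1}\ln^2r.
\end{equation}
\end{theorem}

Let us compare this with the earlier bounds. Inequality (\ref{low1}) replaces $\sqrt n$ in (\ref{old}) by an exponential function. It also extends the uniform bound $c\,r^{2n-4}$ of \cite{KS} to arbitrary edge sizes, losing only a constant factor. Inequalities (\ref{low2}) and (\ref{up1}) determine $q_1(n,r)$ up to a factor $O(n^9\ln^2r)$, whatever the relation between $n$ and $r$. The examples behind (\ref{up1}) are uniform, so mixing edge sizes can reduce the weight by at most this factor.

The exponential rate can be found for larger intersections too.

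\begin{theorem}\label{lsimple}
Let $r\ge2$ and $1\le l<n$. Then
\begin{equation}\label{upl}
 q_l(n,r)\le 10^4\,n^{2+2/l}\,r^{(n-1)/l}(\ln r)^{1+1/l}.
\end{equation}
If $n\ge12(l+1)$, then also
\begin{equation}\label{lowl}
 q_l(n,r)\ge\frac1{4n^5}\,r^{(n-1)/l-l-1}.
\end{equation}
In particular, $\log_rq_l(n,r)=n/l+O(\ln n)$ for fixed $l$ and $r$.
\end{theorem}

\begin{note}
We do not determine the exact power of $n$, which is unknown for uniform simple hypergraphs as well. Our results give nothing for $q(n,r)$, where the intersections are unrestricted.
\end{note}

The next subsection proves (\ref{lowl}) and derives (\ref{low1}) from Theorem \ref{local}. Section 3 proves Theorem \ref{local}, and Section 4 proves (\ref{low2}). Section 5 proves (\ref{upl}), which contains (\ref{up1}). In all the lower bounds we work with an arbitrary assignment of lists of size $r$.

\subsection{Proof of the bounds (\ref{low1}) and (\ref{lowl})}

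We use the Local Lemma in the following form. Independent random elements are attached to the vertices. An event $A$ has \emph{domain} $D(A)\subseteq V$ if it is determined by the elements attached to $D(A)$.

\begin{lemma}\label{lll}
Let $0<x\le1/2$, and let $\Psi$ be a finite family of events with nonempty domains. Suppose that every vertex $v$ satisfies
$$
 \sum_{A\in\Psi:\;v\in D(A)}\PP(A)\,\ee^{2x|D(A)|}\le x.
$$
Then with positive probability no event of $\Psi$ occurs. Conditionally on this, any event $B$ has probability at most $\PP(B)\,\ee^{2x|D(B)|}$.
\end{lemma}

\begin{proof}
Put $y_A=\PP(A)\ee^{2x|D(A)|}$. For every $v$, the product of $1-y_A$ over the events whose domain contains $v$ is at least $1-x\ge\ee^{-2x}$. Hence the product over the events whose domain meets a set $W$ is at least $\ee^{-2x|W|}$. The first assertion is now the general Local Lemma \cite{EL}. The second follows from \cite[Theorem 2.1]{HSS}, which bounds the conditional probability by $\PP(B)\prod(1-y_A)^{-1}$, the product being over the events whose domain meets $D(B)$.
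\end{proof}

Deleting vertices of large degree from the edges is an idea of Erd\H{o}s and Lov\'asz \cite{EL}; see also \cite{KMRT,KK}. We apply it to one size at a time, with degrees computed among the edges of that size only.

\begin{lemma}\label{trim}
Let $F$ be an $l$-simple family of $M$ sets of size $m>l$. From each set delete $l$ vertices of largest degree in $F$. If some vertex lies in $d$ of the shortened sets, then $d^{1+1/l}\le mM$. If $l=1$, then $d^2\le2M$.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. The $l$-sets deleted from these $d$ sets are distinct, as otherwise two members of $F$ would share $l+1$ vertices. So their union has at least $d^{1/l}$ vertices. Each of them has degree at least that of $v$, and hence at least $d$. Summing degrees gives $d^{1+1/l}\le mM$.

For $l=1$ we have $d$ distinct vertices of degree at least $d$. The $i$-th of them lies in at least $d-i+1$ sets that avoid the preceding ones. Therefore $M\ge d(d+1)/2$.
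\end{proof}

Let $H$ have weight $\lambda$ and all edges of size at least $n$. It has at most $\lambda r^{m-1}$ edges of size $m$. Apply Lemma \ref{trim} for every $m$. A proper coloring of the shortened edges is proper for $H$.

Suppose first that $H$ is simple and $\lambda\le c_0^2r^{n-3}/50$. The shortened edges form a simple hypergraph with edges of size at least $n-1\ge2$. The sum in (\ref{deg}), with $n-1$ in place of $n$, is at most
$$
 \sum_{m\ge n}\sqrt{2\lambda r^{m-1}}\;r^{2-m}\left(\frac98\right)^{m-n}
 =\sqrt{2\lambda r^{3-n}}\sum_{j\ge0}\left(\frac9{8\sqrt r}\right)^j
 \le5\sqrt{2\lambda r^{3-n}}\le c_0 .
$$
By Theorem \ref{local}, $H$ is $r$-choosable. This proves (\ref{low1}).

Now suppose that $H$ is $l$-simple, $n\ge12(l+1)$, and $\lambda$ is at most the right-hand side of (\ref{lowl}). Color the vertices independently and uniformly from their lists. We apply Lemma \ref{lll} with $x=1/n$ to the events that a shortened edge is monochromatic. At any vertex, the edges of original size $m$ contribute at most
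$$
 T_m=(m\lambda)^{l/(l+1)}\,r^{\,l-(m-1)/(l+1)}\,\ee^{2m/n}.
$$
We have $T_n\le\ee^2/(2n^2)$ and
$$
 T_{m+1}/T_m\le\ee^{3/n}\,2^{-1/(l+1)}\le\ee^{-0.44/(l+1)}.
$$
Thus $\sum_{m\ge n}T_m\le3(l+1)T_n\le nT_n/4<1/n$, and (\ref{lowl}) follows.

\section{Proof of Theorem \ref{local}}

We prove the theorem for $n\ge n_0$, where $n_0$ is a large absolute constant, with $c_1=\ee^{-50}$ in place of $c_0$. The remaining values of $n$ are treated in \S3.5. All asymptotic estimates below are uniform in $r$ and $H$. Put
$$
 K=\lceil\ln n\rceil,\qquad p=\frac{20\ln n}n,\qquad x=n^{-2}.
$$
An edge is \emph{short} if it has at most $2n$ vertices, and \emph{long} otherwise. Note that $(1+p)^{|e|}\le n^{40}$ for every short edge $e$.

\subsection{Algorithm of random recoloring}

Independently for every vertex $v$, choose a uniformly random ordered pair $(\xi_v,\eta_v)$ of distinct colors from $L(v)$. Independently of these, choose a uniform number $t_v\in[0,1]$. We may assume that the numbers $t_v$ are distinct. Call $v$ \emph{active} if $t_v\le p$.

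\medskip
\textbf{Phase 1.} Give every vertex $v$ the color $\xi_v$.

\textbf{Phase 2.} As long as possible, choose a monochromatic edge containing an active vertex that has not been recolored. Among the vertices of this edge that have not been recolored, take the vertex $u$ with the least $t_u$, and change its color to $\eta_u$. Denote the chosen edge by $g(u)$.
\medskip

Only active vertices are recolored, each at most once, so the algorithm stops.

A color $a$ is \emph{possible} for $v$ if $\xi_v=a$, or if $\eta_v=a$ and $v$ is active. A given color is possible for $v$ with probability at most $(1+p)/r$, and every vertex has at most two possible colors. An edge is \emph{dangerous} if some color is possible for all its vertices. An edge that is monochromatic at any moment is dangerous.

\subsection{Bad events}

A connected family $F$ of edges is \emph{treelike} if
$$
 \Big|\bigcup_{f\in F}f\Big|=1+\sum_{f\in F}(|f|-1),
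$$
and \emph{cyclic} otherwise. Starting from any edge, we can order $F$ so that every further edge meets the union of its predecessors. The family is treelike exactly when each of these intersections is a single vertex.

A \emph{configuration} $T$ is a treelike family of $s+1$ short edges, where $K\le s<2K$, arranged as the nodes of a tree with root $f_0$. Every node $f\ne f_0$ must meet its parent $f^-$ in a vertex $u_f$, and these $s$ vertices must be distinct. Let $J_f$ be the set of the vertices $u_h$, where $h$ runs over the children of $f$. The sets $f\setminus J_f$ partition the union of the edges of $T$. Each of them has at least $n-2K\ge n/2$ elements, and $u_f\in f\setminus J_f$ for $f\ne f_0$.

We use four types of bad events. The domain of each is the union of the edges involved.
\begin{itemize}
\item ${\cal Q}_0(e)$, for a long edge $e$: the edge $e$ is dangerous.
\item ${\cal Q}_1(e)$, for a short edge $e$: the edge $e$ is dangerous, and the number of its active vertices is at most $K$ or equals $|e|$.
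\item ${\cal Q}_2(F)$, for a cyclic family $F$ of at most $2K$ short edges: all edges of $F$ are dangerous.
\item ${\cal Q}_3(T)$, for a configuration $T$: there are colors $a_f$, $f\in T$, such that
\begin{enumerate}
\item $a_{f_0}$ is possible for every vertex of $f_0\setminus J_{f_0}$;
\item for $f\ne f_0$, we have $\xi_v=a_f$ for all $v\in f\setminus J_f$, and $\eta_{u_f}=a_{f^-}$;
\item for $f\ne f_0$, the least value of $t_v$ on $f\setminus J_f$ is attained at $u_f$.
\end{enumerate}
\end{itemize}

\subsection{Failure of the algorithm implies a bad event}

\begin{claim}\label{cl}
If no bad event occurs, then the final coloring is proper.
\end{claim}

\begin{proof}
Assume that no bad event occurs. Then no long edge is ever monochromatic.

For a recolored vertex $u$, let $J(u)$ be the set of vertices of $g(u)$ that were recolored before $u$. Define recursively
$$
 s(u)=1+\sum_{v\in J(u)}s(v).
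$$
The \emph{load} of an edge at a given moment is the sum of $s(u)$ over its vertices recolored so far.

Suppose that an edge $e$ is monochromatic at the end. It has more than $K$ active vertices, since ${\cal Q}_1(e)$ does not occur. All of them have been recolored, since the algorithm has stopped. Thus the load of $e$ exceeds $K$.

Consider the first moment at which some monochromatic edge $f_0$ has load at least $K$. Every vertex $u$ recolored by that moment satisfies $s(u)\le K$, because $s(u)-1$ is the load of the monochromatic edge $g(u)$ at an earlier moment. We can therefore choose a set $J_0$ of recolored vertices of $f_0$ with
$$
 K\le s:=\sum_{u\in J_0}s(u)<2K.
$$

We grow a treelike family from $f_0$. It has a set of \emph{pending} vertices, initially $J_0$, each lying in exactly one edge of the family. Every edge of the family has an associated moment at which it is monochromatic. For $f_0$ this is the moment just chosen, and for an edge added as $g(u)$ it is the moment just before $u$ is recolored.

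Take a pending vertex $u$, and let $f$ be the edge of the family containing it. At the moment associated with $f$, the vertex $u$ already has color $\eta_u$. If $g(u)=f$, then $f$ is monochromatic first in color $\xi_u$ and later in color $\eta_u$. All its vertices are then recolored and hence active, which gives ${\cal Q}_1(f)$. So $g(u)\ne f$, and $g(u)$ is a new edge.

Add $g(u)$ as a child of $f$, and replace $u$ in the pending set by the vertices of $J(u)$. The number of non-root edges plus the sum of $s(v)$ over the pending vertices remains equal to $s$. Hence the family never has more than $2K$ edges. All its edges are dangerous. Since no event ${\cal Q}_2$ occurs, $g(u)$ meets the earlier edges only in $u$. The family is thus still treelike, and every pending vertex still lies in exactly one edge.

When no pending vertex remains, we have a configuration $T$ with $J_{f_0}=J_0$ and $J_{g(u)}=J(u)$. Let $a_f$ be the color of $f$ at its associated moment. Condition 1 holds because $f_0$ is monochromatic at that moment. For $f=g(u)$, the set $f\setminus J_f$ consists exactly of the vertices of $f$ not yet recolored, which gives conditions 2 and 3. So ${\cal Q}_3(T)$ occurs, a contradiction.
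\end{proof}

\subsection{Application of the Local Lemma}

Fix a vertex $v$. For $i=0,1,2,3$, let $W_i$ be the sum of $\PP(A)\ee^{2x|D(A)|}$ over the events $A$ of type ${\cal Q}_i$ whose domain contains $v$. For $i\ge1$ the domains have at most $4Kn$ vertices, so the exponential factor is at most $2$. Condition (\ref{deg}) implies $\sum_{e\ni u}r^{1-|e|}\le c_1$ for every vertex $u$.

\medskip
\textbf{Long edges.} We have $\PP({\cal Q}_0(e))\le r^{1-|e|}(1+p)^{|e|}$. For large $n$ we have $(1+p)\ee^{2x}\le(9/8)^{1/4}$. Also $|e|/4\le|e|-n-n/2$ for a long edge. By (\ref{deg}),
$$
 W_0\le c_1(9/8)^{-n/2}.
$$

\textbf{Too few or too many active vertices.} Fix a color $a$. A vertex is inactive and has $a$ as a possible color with probability at most $(1-p)/r$. It is active and has $a$ as a possible color with probability at most $2p/r$. For a short edge $e$ of size $m$ this gives
\begin{align*}
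 \PP({\cal Q}_1(e))&\le r^{1-m}\Big(\sum_{j\le K}\binom mj(2p)^j(1-p)^{m-j}+(2p)^m\Big)\\
 &\le r^{1-m}\big(4^K(1-p/2)^m+(2p)^m\big)\le r^{1-m}n^{-8}.
\end{align*}
Here we used $2^j\le4^K2^{-j}$ for $j\le K$, and $(1-p/2)^m\le n^{-10}$. Hence $W_1\le n^{-8}$.

\medskip
\textbf{Cyclic families.} Order the family so that the first edge contains $v$ and every further edge meets the union of its predecessors. This union has at most $4Kn\le n^2$ vertices. Expose the random elements edge by edge. If an edge has at least one exposed vertex and $j$ unexposed ones, then it is dangerous with conditional probability at most $2((1+p)/r)^j$. We sum these bounds over the choices of each edge.

The first edge contributes at most $c_1n^{40}$. An edge meeting the union in one vertex contributes at most $n^2\cdot2c_1n^{40}\le n^{42}$.

An edge meeting the union in two or more vertices is determined by two of them, as $H$ is simple. It meets each predecessor in at most one vertex, so it has at least $n-2K\ge n/2$ unexposed vertices. Such edges contribute at most $\gamma=2n^4(2/3)^{n/2}$.

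A cyclic family contains at least one edge of the last kind. Choosing the size of the family and the position of one such edge, we get
$$
 W_2\le2(2K)^2\,n^{86K}\,\gamma=\exp\left(O(\ln^2n)-\Omega(n)\right).
$$

\textbf{Configurations.} Let $T$ have $s+1$ nodes. There are at most $r$ choices of $a_{f_0}$. For each, condition 1 has probability at most $n^{40}r^{-|f_0\setminus J_{f_0}|}$.

Proceed from the root to the leaves. Once $a_{f^-}$ is known, the equality $\eta_{u_f}=a_{f^-}$ has probability at most $1/r$. The color $a_f=\xi_{u_f}$ is then determined. The other vertices of $f\setminus J_f$ have this initial color with probability at most $r^{1-|f\setminus J_f|}$. Condition 3 is independent of the colors and has probability $1/|f\setminus J_f|\le2/n$.

The sets $f\setminus J_f$ are disjoint, so these bounds multiply. Assigning the factor $1/r$ for $u_f$ to the parent of $f$, we obtain
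$$
 \PP({\cal Q}_3(T))\le n^{40}\left(\frac2n\right)^s\prod_{f\in T}r^{1-|f|}.
$$

To sum over the configurations containing $v$, choose the shape of the rooted tree in at most $4^s$ ways, and a node containing $v$ in $s+1$ ways. Then choose the edges, moving outward from that node. The first edge contributes at most $c_1$. For every further edge we choose a vertex of its already chosen neighbor and then an edge through that vertex. This contributes at most $2nc_1$. Therefore
$$
 W_3\le2n^{40}\sum_{s\ge K}(s+1)\,4^s\,c_1(2nc_1)^s\left(\frac2n\right)^s
 \le n^{40}\sum_{s\ge K}(32c_1)^s\le2n^{-6}.
$$

\subsection{Completion of the proof}

For $n\ge n_0$ we have $W_0+W_1+W_2+W_3\le n^{-2}=x$. By Lemma \ref{lll}, with positive probability no bad event occurs. By Claim \ref{cl}, the algorithm then produces a proper coloring from the lists.

Put $c_0=\min\{c_1,(8/9)^{n_0}/20\}$. For $n<n_0$, color the vertices independently and uniformly from their lists, and apply Lemma \ref{lll} with $x=1/20$ to the monochromatic edges. As $\ee^{1/10}<9/8$, condition (\ref{deg}) bounds the relevant sum by $(9/8)^nc_0\le1/20$. Theorem \ref{local} is proved.

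\section{The case of many colors}

Shortening an edge multiplies its weight by $r$, and this is why (\ref{low1}) misses a factor $r^2$. For large $r$ we avoid the loss by keeping the smallest edges whole and coloring their vertices of large degree first.

\begin{lemma}\label{many}
Let $n\ge3$, $r\ge2$, $r\ge8n^2\ln r$ and $\delta=10^{-3}/n$. Every simple hypergraph with all edges of size at least $n$ and weight $\lambda\le\delta^2r^{n-1}/(2n)$ is $r$-choosable.
\end{lemma}

If $r<8n^2\ln r$, then $r=O(n^2\ln n)$, so $r^2=O(n^5)$ and (\ref{low2}) follows from (\ref{low1}). Otherwise (\ref{low2}) follows from Lemma \ref{many}.

\begin{proof}[Proof of Lemma \ref{many}]
Note that $r>72$. Write $\varphi(e)=r^{1-|e|}\ee^{2|e|/n}$. For every $m\ge n+2$, shorten the edges of size $m$ by Lemma \ref{trim} with $l=1$. The sum of $\varphi(e)$ over the shortened edges through any vertex is at most
$$
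 \sum_{m\ge n+2}\sqrt{2\lambda r^{m-1}}\;r^{2-m}\ee^{2(m-1)/n}
 \le\delta\sum_{m\ge n+2}r^{-(m-n-2)/2}\,\ee^{2(m-1)/n}\le20\delta.
$$
Call the edges of original size $n$ or $n+1$ \emph{small}. They satisfy $\varphi(e)\le15r^{1-|e|}$. From now on we work with the simple hypergraph formed by the small and the shortened edges.

Let $U$ be the set of vertices at which the small edges have total weight greater than $\delta$. Then
$$
 |U|\le(n+1)\lambda/\delta\le\delta r^{n-1}.
$$
By simplicity, a vertex lies in at most $|U|$ edges contained in $U$. Consequently,
\begin{equation}\label{sums}
 \sum_{e\ni v}\varphi(e)\le35\delta\quad(v\notin U),\qquad
 \sum_{e\ni v,\;e\subseteq U}\varphi(e)\le35\delta\quad(v\in U).
\end{equation}

\textbf{Coloring $U$.} Color $U$ uniformly from the lists, conditioned on having no monochromatic edge inside $U$. By (\ref{sums}), Lemma \ref{lll} applies with $x=1/n$.

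Call an edge $e$ \emph{mixed} if $e\not\subseteq U$ and $|e\cap U|\ge2$. For such an edge, let $I_e$ indicate that $e\cap U$ is monochromatic, and put
$$
 b_e=\left(\ee^{2/n}/r\right)^{|e\setminus U|}\le2/r,\qquad
 \pi_e=r^{1-|e\cap U|}\,\ee^{2|e\cap U|/n}.
$$
Thus $b_e\pi_e=\varphi(e)$. For $v\notin U$, set $R_v=\sum b_eI_e$ and $\mu_v=\sum\varphi(e)$, both sums being over the mixed edges containing $v$. We show that some coloring of $U$ satisfies
\begin{equation}\label{resid}
 R_v<\frac1{2n}\quad\mbox{for all }v\notin U.
\end{equation}

The sets $e\cap U$ are pairwise disjoint for the edges through $v$. By the second part of Lemma \ref{lll}, any collection of the corresponding indicators equals $1$ simultaneously with probability at most the product of their $\pi_e$. For $z\ge1$, expanding the product and using $z^b-1\le(z-1)b$ for $0\le b\le1$, we get
$$
 \EE\,z^{rR_v/2}=\EE\prod_e\left(1+(z^{rb_e/2}-1)I_e\right)\le\exp\left((z-1)r\mu_v/2\right).
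$$
We may assume $\mu_v>0$. By (\ref{sums}), $2\ee n\mu_v\le1/\ee$. Take $z=1/(2n\mu_v)$. Since $r/(4n)\ge2n\ln r$, Markov's inequality gives
$$
 \PP\left(R_v\ge\frac1{2n}\right)\le(2\ee n\mu_v)^{r/(4n)}\le2\ee^2n\,\mu_v\,r^{-2n}.
$$
A mixed edge is determined by two of its vertices in $U$, and it satisfies $|e|\varphi(e)\le\ee^2nr^{1-n}$. Hence
$$
 \sum_{v\notin U}\mu_v\le|U|^2\,\ee^2nr^{1-n}\le\ee^2n\delta^2r^{n-1}.
$$
So (\ref{resid}) fails with probability at most $2\ee^4n^2\delta^2r^{-n-1}<1$. Fix a coloring of $U$ satisfying it.

\medskip
\textbf{Coloring $V\setminus U$.} Color the remaining vertices independently and uniformly from their lists. For $e\not\subseteq U$, the event that $e$ is monochromatic now has domain $e\setminus U$. Its probability is at most $r^{1-|e|}$ if $|e\cap U|\le1$, and at most $I_er^{-|e\setminus U|}$ if $e$ is mixed. By (\ref{sums}) and (\ref{resid}), the sum in Lemma \ref{lll} with $x=1/n$ is at most $35\delta+R_v<1/n$ at every $v\notin U$. The coloring of $U$ therefore extends to a proper coloring.
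\end{proof}

\section{The upper bound}

We prove (\ref{upl}) by a random construction of the kind used in \cite{EL,KMRT,KR}. The details are included because we need a bound valid for all $n$, $r$ and $l$. Put $s=l+1$ and
$$
 u=\left\lceil\left(320\,n^{2s}r^{n-s}\ln r\right)^{1/l}\right\rceil,\qquad
 N=ru,\qquad M=\lceil12ur^n\ln r\rceil .
$$
Then $u\ge n^2$ and $M\le13ur^n\ln r$. Choose independent uniformly random $n$-subsets $e_1,\ldots,e_M$ of an $N$-set. Keep $e_i$ if it shares at most $l$ vertices with each earlier $e_j$, whether or not $e_j$ was kept. The kept sets form an $l$-simple hypergraph. It suffices to show that, with positive probability, every $u$-set contains one of them.

Fix a $u$-set $S$, and put
$$
 Y=\sum_{i=1}^M\binom{|e_i\cap S|}s,\qquad \tau=\frac{\binom us}{2\binom ns}\ge\frac{u^s}{4n^s}.
$$
The variable $Y/\binom ns$ is a sum of independent variables with values in $[0,1]$. Its mean is at most $Mr^{-s}\le13ur^{n-s}\ln r$, while
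$$
 \tau\Big/\binom ns\ge\frac{u^s}{4n^{2s}}\ge80ur^{n-s}\ln r .
$$
By the Chernoff bound, such a sum reaches a value $t$ of at least six times its mean with probability at most $2^{-t}$. Thus $\PP(Y\ge\tau)\le2^{-80u\ln r}$.

Each $e_i$ lies in $S$ with probability $\binom un/\binom Nn\ge r^{-n}/2$. Suppose that the earlier sets cover fewer than $\tau$ of the $s$-subsets of $S$. Then a random $n$-subset of $S$ contains a covered $s$-subset with probability at most $\tau\binom ns/\binom us=1/2$. So $e_i$ is a kept subset of $S$ with conditional probability at least $r^{-n}/4$. It follows that
$$
 \PP\left(Y<\tau\mbox{ and }S\mbox{ contains no kept set}\right)\le\exp(-Mr^{-n}/4)\le r^{-3u}.
$$
There are at most $(\ee r)^u$ choices of $S$, and $(\ee r)^u\left(2^{-80u\ln r}+r^{-3u}\right)<1$. Hence for some outcome every $u$-set contains a kept edge.

Every $r$-coloring has a color class with at least $u$ vertices, so this hypergraph is not $r$-colorable. Its weight is at most
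$$
 Mr^{1-n}\le13ur\ln r\le10^4\,n^{2+2/l}\,r^{(n-1)/l}(\ln r)^{1+1/l}.
$$
This completes the proofs of Theorems \ref{main} and \ref{lsimple}.

\section{Choosability}

Define $q_l^{\rm list}(n,r)$ as $q_l(n,r)$, with ``non-$r$-choosable'' in place of ``non-$r$-colorable''. Then $q_l^{\rm list}(n,r)\le q_l(n,r)$, and all our lower bounds were proved for arbitrary lists. So Theorems \ref{main} and \ref{lsimple} hold without change for $q_l^{\rm list}(n,r)$. In particular, for simple hypergraphs the two extremal values differ by a factor of at most $O(n^9\ln^2r)$.

\begin{thebibliography}{99}

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, ``Problems and results on 3-chromatic hypergraphs and some related questions'', \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai, \textbf{10}, North-Holland, 1975, 609--627.

\bibitem{Beck} J. Beck, ``On 3-chromatic hypergraphs'', \emph{Discrete Mathematics}, \textbf{24} (1978), 127--137.

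\bibitem{DGK} L. Duraj, G. Gutowski, J. Kozik, ``A note on two-colorability of nonuniform hypergraphs'', arXiv:1803.03060.

\bibitem{Erd} P. Erd\H{o}s, ``On a combinatorial problem, II'', \emph{Acta Math. Acad. Sci. Hungar.}, \textbf{15} (1964), 445--447.

\bibitem{Cher} D. Cherkashin, ``On small non-uniform hypergraphs without property B'', arXiv:2303.03803.

\bibitem{RK} G. Ryn, J. Kozik, ``Property B for random non-uniform hypergraphs'', arXiv:2610.07379.

\bibitem{Lu} L. Lu, ``On a problem of Erd\H{o}s and Lov\'asz on coloring non-uniform hypergraphs'', manuscript, 2008.

\bibitem{Shab} D. A. Shabanov, ``Around Erd\H{o}s--Lov\'asz problem on colorings of non-uniform hypergraphs'', \emph{Discrete Mathematics}, \textbf{338} (2015), 1976--1981.

\bibitem{Szabo} Z. Szab\'o, ``An application of Lov\'asz' local lemma --- a new lower bound for the van der Waerden number'', \emph{Random Structures and Algorithms}, \textbf{1} (1990), 343--360.

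\bibitem{KK} A. V. Kostochka, M. Kumbhat, ``Coloring uniform hypergraphs with few edges'', \emph{Random Structures and Algorithms}, \textbf{35} (2009), 348--368.

\bibitem{KS} J. Kozik, D. Shabanov, ``Improved algorithms for colorings of simple hypergraphs and applications'', \emph{Journal of Combinatorial Theory, Series B}, \textbf{116} (2016), 312--332.

\bibitem{KMRT} A. Kostochka, D. Mubayi, V. R\"odl, P. Tetali, ``On the chromatic number of set systems'', \emph{Random Structures and Algorithms}, \textbf{19} (2001), 87--98.

\bibitem{KR} A. V. Kostochka, V. R\"odl, ``Constructions of sparse uniform hypergraphs with high chromatic number'', \emph{Random Structures and Algorithms}, \textbf{36} (2010), 46--56.

\bibitem{KupSh} A. Kupavskii, D. A. Shabanov, ``On $r$-colorability of random hypergraphs'', arXiv preprint, October 2011.

\bibitem{Kozik} J. Kozik, ``Multipass greedy coloring of simple uniform hypergraphs'', \emph{Random Structures and Algorithms}, \textbf{48} (2016), 125--146.

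\bibitem{HSS} B. Haeupler, B. Saha, A. Srinivasan, ``New constructive aspects of the Lov\'asz Local Lemma'', \emph{Journal of the ACM}, \textbf{58}:6 (2011), article 28.

\end{thebibliography}
\end{document}
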